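\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Can a varying speed of light be both variational and stable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The varying speed of light cosmology of Albrecht, Magueijo and Barrow rests on postulated field equations. Ellis and Uzan asked whether these follow from a Lagrangian and whether they carry negative energy. We show that the full inhomogeneous equations are Euler-Lagrange equations, and that they fix the gravitational action uniquely even when a general matrix multiplier is allowed. If $c$ propagates, then for any regular first order Lagrangian of scalar fields, fluids or solids the absence of ghosts and gradient instabilities requires $H\dot c/c\geq-2\pi G(\rho+P/c^2)$. This bound is sharp, and it forbids any approach to flatness in the radiation era. We then give a local covariant action in which $c$ is instead fixed by an elliptic equation. Its flat radiation era is free of these instabilities however fast $c$ decreases, and it can solve the flatness problem.
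\end{abstract}
\maketitle

\section{Introduction}

A speed of light that was larger in the early universe has been proposed as a substitute for inflation~\cite{mof,am,barrow}. In the version due to Albrecht, Magueijo and Barrow~\cite{am,barrow,bm}, the Einstein equations keep their usual form in a preferred frame while $c$ changes. Energy is then created or destroyed at a rate proportional to the spatial curvature, and a fast enough fall of $c$ drives a radiation dominated universe towards flatness.

Ellis and Uzan~\cite{eu} showed that the action offered for these varying speed of light (VSL) equations gives, under ordinary variation, the different equations of a scalar-tensor theory. They left three questions open. Does some other Lagrangian give the VSL equations? What are the degrees of freedom, and is their energy positive? Is the source really a stress-energy tensor? They also suggested that the equations might be general relativity in spacetime dependent units. It has since been stated that the theory cannot be variational~\cite{bruneton}, and that it need not be~\cite{mm}.

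The closest earlier result is that of Magueijo~\cite{mag23} (see also Ref.~\cite{bassani}). He lets $c$ depend on global clocks, defined as integrals over a spatial slice, and recovers the VSL Friedmann equations from the homogeneous reduction of his action. He also notes that a fluid or a scalar field could serve as the clock in that reduction. Away from homogeneity, global clocks entail the loss of the local Hamiltonian constraint~\cite{mag24}, which is one of the equations to be derived. An earlier two-metric action~\cite{mag00} gives an equation containing the ordinary Einstein tensor, which, as we shall see, is a different equation. The solution of the flatness problem has been questioned for two-metric models~\cite{bassett} and on the basis of Planck scale limits~\cite{coule}. To our knowledge, it has not been determined which actions give the full VSL equations, nor whether a stable one can solve the flatness problem.

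We address both points here. After writing the VSL equations without any symmetry assumption in Section~\ref{sec_eq}, we show in Section~\ref{sec_var} that they derive from a local action whose gravitational part is unique. In Section~\ref{sec_dyn} we use this to bound the rate at which a propagating $c$ can fall, and find that the bound coincides, for radiation, with the rate that must be exceeded to solve the flatness problem. Section~\ref{sec_aux} presents a theory that escapes the bound because $c$ does not propagate. The scope of these results is summarized in Section~\ref{sec_concl}.

\section{What are the VSL equations?}\label{sec_eq}

\subsection{The cosmological form}

We set $\kappa=8\pi G$ and $p=P/c^2$, where $P$ is the pressure, and denote the mass density by $\rho$. For a Friedmann model with scale factor $a$, curvature constant $k$ and $H=\dot a/a$, the VSL equations are
\begin{equation}\label{fried}
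H^2=\frac{\kappa}{3}\rho-\frac{kc^2}{a^2}+\frac{\Lambda c^2}{3},\qquad
\frac{\ddot a}{a}=-\frac{\kappa}{6}(\rho+3p)+\frac{\Lambda c^2}{3}.
\end{equation}
They imply
\begin{equation}\label{cons}
\dot\rho+3H(\rho+p)=\frac{c\dot c}{\kappa}\left(\frac{6k}{a^2}-2\Lambda\right).
\end{equation}
A variation of $G$, treated by the same rule, can be absorbed into $\rho$ and $p$. We shall use the dimensionless quantities
\begin{equation}
\Omega=\frac{\kappa\rho}{3H^2},\qquad w=\frac{p}{\rho},\qquad s=\frac{\dd\ln c}{\dd\ln a}.
\end{equation}

\subsection{The general form}

Let $t$ label the preferred slices and write
\begin{equation}\label{metric}
\dd s^2=-c^2N^2\dd t^2+\gamma_{ij}(\dd x^i+N^i\dd t)(\dd x^j+N^j\dd t).
\end{equation}
The slices have unit future normal $n^\mu$, covariant derivative $D_i$ and scalar curvature ${\cal R}$. We define $\dot f=c\,n^\mu\partial_\mu f$ and
\begin{equation}
K_{ij}=\frac{1}{2N}\left(\partial_t\gamma_{ij}-2D_{(i}N_{j)}\right),\qquad
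Q=K_{ij}K^{ij}-K^2,
\end{equation}
so that the geometrical extrinsic curvature is $K_{ij}/c$. Call the ten metric variables $z^A=(N,N^i,\gamma_{ij})$, and let
\begin{equation}
E^K_A=\frac{\delta}{\delta z^A}\int N\sqrt\gamma\,Q\,\dd^4x,\qquad
E^R_A=\frac{\delta}{\delta z^A}\int N\sqrt\gamma\,({\cal R}-2\Lambda)\,\dd^4x,
\end{equation}
with $\dd^4x=\dd t\,\dd^3x$. Neither expression contains $c$. When $c$ is constant the Einstein equations read
\begin{equation}\label{vsl}
E_A\equiv E^K_A+c^2E^R_A+{\cal T}_A=0,\qquad
{\cal T}_A=\frac{\kappa}{c^3}\sqrt{-g}\,T^{\mu\nu}
\left.\frac{\partial g_{\mu\nu}}{\partial z^A}\right|_c .
\end{equation}
The VSL rule~\cite{am,bm} is to compute the curvature in the preferred frame, where the shift vanishes, as if $c$ were constant. Since Eq.~(\ref{vsl}) is covariant under time dependent changes of the $x^i$, the rule amounts to keeping this equation when $c$ varies. We leave it to the action to decide how the slices lie in an inhomogeneous spacetime.

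When $c=c(t)$, the Einstein-Hilbert Lagrangian of the metric~(\ref{metric}) is $N\sqrt\gamma\,[Q/c+c({\cal R}-2\Lambda)]$ up to a divergence. Its variation produces a single term in $\dot c$, from the integration by parts of $\partial_t\delta\gamma_{ij}$. Subtracting this term puts Eq.~(\ref{vsl}) in the form
\begin{equation}\label{vslcov}
{\cal G}_{\mu\nu}\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}
+\frac{\dot c}{c^3}\left(K_{\mu\nu}-K\gamma_{\mu\nu}\right)=\frac{\kappa}{c^4}T_{\mu\nu},
\end{equation}
where $G_{\mu\nu}$ is the true Einstein tensor. The term in $\dot c$ is needed to obtain the second of Eqs.~(\ref{fried}). Without it, $c$ could be absorbed into $T_{\mu\nu}$, as observed in Ref.~\cite{eu}.

\section{The variational principle}\label{sec_var}

\subsection{An action for the full equations}

Let the slices be the level surfaces of a scalar $\phi$ that increases towards the future. Take $c=c(\phi)>0$, write $c_\phi=\dd c/\dd\phi$, and consider
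\begin{equation}\label{Sg}
S_g=\frac{1}{2\kappa}\int N\sqrt\gamma\left[Q+c^2({\cal R}-2\Lambda)\right]\dd^4x
=\frac{1}{2\kappa}\int\sqrt{-g}\left[c\,(R-2\Lambda)+2(n^\mu\partial_\mu c)\nabla_\nu n^\nu\right]\dd^4x .
\end{equation}
The two forms agree up to a boundary term by the Gauss equation, and an overall dimensional constant has been dropped. This action is not itself new. It belongs to the Horndeski class~\cite{horndeski}, its first form has been used for dark energy~\cite{dkt}, and its Hamiltonian version appears in Ref.~\cite{mag23}.

Choose $t=\phi$ and vary the first form. Since ${\cal R}$ contains no time derivative and $c$ has no spatial gradient, no derivative falls on $c$, so that $2\kappa\,\delta S_g/\delta z^A=E^K_A+c^2E^R_A$. Hence {\it for any matter action $S_m$, which may involve $\phi$, the metric equations of $S_g+S_m$ are exactly the VSL equations}, with
\begin{equation}\label{Tdef}
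T^{\mu\nu}=\frac{2c^3}{\sqrt{-g}}\frac{\delta S_m}{\delta g_{\mu\nu}}.
\end{equation}

We shall also need the variation with respect to $\phi$. Let an index $n$ denote contraction with $n^\mu$. The Bianchi identity, together with $\nabla_\mu c=-(\dot c/c)n_\mu$ and $K_{\mu\nu}n^\nu=0$, gives
\begin{equation}\label{bianchi}
n^\nu\nabla^\mu(c\,{\cal G}_{\mu\nu})=-\frac{\dot c}{c}\left({\cal G}_{nn}+\frac{Q}{c^2}\right).
\end{equation}
Covariance of $S_g$ implies $\kappa\,(\delta S_g/\delta\phi)\,\partial_\nu\phi=-\sqrt{-g}\,\nabla^\mu(c\,{\cal G}_{\mu\nu})$, and therefore
\begin{equation}\label{dSdphi}
\frac{1}{\sqrt{-g}}\frac{\delta S_g}{\delta\phi}=\frac{c_\phi}{\kappa}\left({\cal G}_{nn}+\frac{Q}{c^2}\right).
\end{equation}
Finally, since $2{\cal G}_{nn}={\cal R}-2\Lambda-Q/c^2$, Eqs.~(\ref{vslcov}) and~(\ref{bianchi}) give the inhomogeneous version of Eq.~(\ref{cons}),
\begin{equation}\label{balance}
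-c\,n^\nu\nabla^\mu\left(\frac{T_{\mu\nu}}{c^2}\right)=\frac{c\dot c}{\kappa}({\cal R}-2\Lambda).
\end{equation}

\subsection{Is there any other action?}

A conclusion drawn from $S_g$ would carry little weight if another action gave the same equations. Consider then an arbitrary local action $S$ for the metric and any other fields. Use coordinates adapted to the slices, and hold the other fields fixed as given functions of $x^\mu$. We assume that\\
(i) $\delta S/\delta z^A=M_A{}^BE_B$ identically, for some invertible $10\times10$ matrix $M$;\\
(ii) $M$ and $c>0$ are smooth functions of $x^\mu$, $z^A$ and $z^A_\mu\equiv\partial_\mu z^A$;\\
(iii) $T^{\mu\nu}$ is a smooth function of $x^\mu$, $z^A$ and $c$.\\
Here $x^\mu$ ranges over a coordinate box and $z^A$ over a convex open set. The multiplier $M$ allows for any algebraic recombination of the equations, including a change of units. Note that $c$ is allowed to depend on position, on the volume element and on the expansion rate. We shall prove the following.

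{\it Under assumptions (i)--(iii), $c$ is a function of $t$ alone and $M$ is a constant multiple of the identity. Up to a constant factor and terms with no metric variation, $S=S_g+S_m$, where $S_m$ contains no derivative of the metric and satisfies Eq.~(\ref{Tdef}).}

We use the Helmholtz conditions, which state that the linearization of an Euler-Lagrange expression ${\cal E}_A$ is formally self-adjoint~\cite{olver}. For a second order expression with $P^{\mu\nu}_{AB}=\partial{\cal E}_A/\partial z^B_{\mu\nu}$, they include
\begin{equation}\label{helm}
P^{\mu\nu}_{AB}=P^{\mu\nu}_{BA},\qquad
\frac{\partial{\cal E}_A}{\partial z^B_\mu}+\frac{\partial{\cal E}_B}{\partial z^A_\mu}
=2\,\dd_\nu P^{\mu\nu}_{AB},
\end{equation}
where $\dd_\nu$ is the total derivative.

\subsubsection{The principal symbols}

Both $E^K$ and $E^R$ obey Eqs.~(\ref{helm}), with coefficients $P_K$ and $P_R$ that depend on $z$ only. For a covector $\xi$, let $\Sigma_K=P_K^{\mu\nu}\xi_\mu\xi_\nu$, and likewise $\Sigma_R$. Let $|\xi|$ be the norm of the spatial part of $\xi$, and set $\omega=(\xi_t-N^i\xi_i)/N$. We call $\xi$ generic if $\omega$, $|\xi|$ and $\omega^2-c^2|\xi|^2$ are all non-zero.

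Take an orthonormal spatial frame with third axis along $\xi_i$. For a variation $y=(\delta N,\delta N^i,h_{ij})$, the symbol of $\delta K_{ij}$ is $\omega h_{ij}/2-\xi_{(i}\gamma_{j)l}\delta N^l/N$. Its $(3i)$ components, which we call $\eta_i$, can replace $\delta N^i$ as independent variables. Set $h_\pm=(h_{11}\pm h_{22})/2$. Expanding $N\sqrt\gamma\,Q$ and $N\sqrt\gamma\,{\cal R}$ to second order gives, for any numbers $\lambda_1$ and $\lambda_2$,
\begin{equation}\label{form}
-\frac{(\lambda_1\Sigma_K+\lambda_2\Sigma_R)(y,y)}{2N\sqrt\gamma}
=\frac{\lambda_1\omega^2-\lambda_2|\xi|^2}{2}\left(h_-^2+h_{12}^2-h_+^2\right)
+2\lambda_1(\eta_1^2+\eta_2^2)
+2h_+\left(\lambda_2|\xi|^2\frac{\delta N}{N}-\lambda_1\omega\eta_3\right).
\end{equation}
Two properties follow for generic $\xi$.

(a) The Einstein symbol $\Sigma=\Sigma_K+c^2\Sigma_R$ has rank six. Its kernel therefore consists exactly of the gauge variations $\delta g_{\mu\nu}=\xi_{(\mu}v_{\nu)}$.

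(b) Unless $\lambda_1=\lambda_2=0$, the form~(\ref{form}) is definite on some three-dimensional subspace. Indeed, the terms containing $h_+$ take both signs, and there is a separate definite block of dimension two. This block is $(\eta_1,\eta_2)$ if $\lambda_1\neq0$, and $(h_-,h_{12})$ otherwise.

\subsubsection{The multiplier is a scalar}

For ${\cal E}=ME$, the first of Eqs.~(\ref{helm}) gives $M\Sigma=\Sigma M^T$, so that $M^T$ preserves the kernel of $\Sigma$. By (a), the kernels for two independent generic covectors $\xi$ and $\xi'$ meet in the line spanned by $\xi_{(\mu}\xi'_{\nu)}$. This product is thus an eigenvector of $M^T$, and by continuity so is every non-zero product of two covectors. These products form a connected set and $M^T$ has finitely many eigenvalues, so they all have the same eigenvalue. As they span the symmetric tensors, $M$ is a function $\alpha\neq0$ times the identity. Thus
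\begin{equation}
{\cal E}_A=\alpha E^K_A+\beta E^R_A+\alpha{\cal T}_A,\qquad \beta=\alpha c^2 .
\end{equation}

\subsubsection{The coefficients contain no derivatives}

The second of Eqs.~(\ref{helm}) now reduces to
\begin{equation}\label{helm2}
E^K_A\frac{\partial\alpha}{\partial z^B_\mu}+E^R_A\frac{\partial\beta}{\partial z^B_\mu}
+\frac{\partial(\alpha{\cal T}_A)}{\partial z^B_\mu}+(A\leftrightarrow B)
=2\left(P_K^{\mu\nu}\,\dd_\nu\alpha+P_R^{\mu\nu}\,\dd_\nu\beta\right)_{AB}.
\end{equation}
Keep the terms linear in second derivatives, put $z^C_{\rho\sigma}=\xi_\rho\xi_\sigma\bar y^C$, and contract with $\xi_\mu y^Ay^B$. With $\alpha_\xi(y)=\xi_\mu y^A\partial\alpha/\partial z^A_\mu$, and similarly for $\beta$, we get
\begin{equation}
\alpha_\xi(y)\Sigma_K(y,\bar y)+\beta_\xi(y)\Sigma_R(y,\bar y)
=\alpha_\xi(\bar y)\Sigma_K(y,y)+\beta_\xi(\bar y)\Sigma_R(y,y).
\end{equation}
The left side vanishes on the subspace $\alpha_\xi(y)=\beta_\xi(y)=0$. This has codimension at most two, so it meets every three-dimensional subspace non-trivially. By (b), $\alpha_\xi(\bar y)=\beta_\xi(\bar y)=0$ for every $\bar y$ and every generic $\xi$. Hence $\alpha$ and $\beta$ are independent of $z^A_\mu$, and so are $c$ and ${\cal T}_A$.

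\subsubsection{The speed of light depends on time only}

The left side of Eq.~(\ref{helm2}) therefore vanishes. On the right side, the $(N,\gamma_{ij})$ entries of $P_K$ are zero, while those of $P_R^{lm}$ are proportional to $\gamma^{i(l}\gamma^{m)j}-\gamma^{ij}\gamma^{lm}$. Taking the trace over $ij$ gives $\dd_l\beta=0$. This holds for all values of $z^A_l$, so $\beta=\beta(t)$.

Since $P_R^{\mu\nu}$ is purely spatial, $\beta$ now drops out. The $(\gamma,\gamma)$ entries of $P_K^{\mu\nu}$ are $n^\mu n^\nu$ times a non-zero matrix, so that $(\dd_t-N^i\dd_i)\alpha=0$. The coefficient of $z^A_t$ shows that $\alpha$ is independent of $z$. Letting $N^i$ vary then shows that $\alpha$ is constant, and so $c=c(t)$.

It follows that $E^K+c^2E^R$ is the variation of $2\kappa S_g$, so that ${\cal T}_A(x,z)$ is variational by itself. Self-adjointness means that $\partial{\cal T}_A/\partial z^B$ is symmetric. By the Poincar\'e lemma, ${\cal T}_A$ is the $z$-gradient of a function of $x$ and $z$, whose integral is $2\kappa S_m$. This completes the proof.

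\subsection{Conclusion}

The result holds for each configuration of the other fields. If these enter locally and can be varied freely, neither $c$ nor $\alpha$ can depend on them, since a change confined to a small region would spoil constancy on the slices. Thus $c$ must be a function of the field $\phi$ that defines the slices. What remains free is this function and the action $S_m$, which determines how $\phi$ evolves.

\section{A propagating speed of light}\label{sec_dyn}

Let us take
\begin{equation}\label{Sm}
S_m=\int\sqrt{-g}\,L(\chi^a,\partial_\mu\chi^a,g_{\mu\nu})\,\dd^4x,
\end{equation}
where the $\chi^a$ are any number of scalar fields, one of which is $\phi$, and $L$ is an arbitrary scalar. Besides field theories with any potential and kinetic couplings, this covers perfect fluids, superfluids, solids and their mixtures, for which some of the $\chi^a$ are comoving coordinates~\cite{dgnr,dhns}.

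\subsection{Short waves}

Consider any solution, with or without symmetry. By Eq.~(\ref{dSdphi}), the equation for $\phi$ contains second derivatives of the metric. As in Ref.~\cite{kgb}, they can be removed with the metric equations. Here this is achieved by the algebraic change of variables
\begin{equation}
\delta g_{\mu\nu}=h_{\mu\nu}+2\frac{c_\phi}{c}\,n_\mu n_\nu\,\delta\phi .
\end{equation}
Since $\delta S_g/\delta g_{\mu\nu}=-\sqrt{-g}\,c\,{\cal G}^{\mu\nu}/2\kappa$, the term ${\cal G}_{nn}$ cancels from the variation at fixed $h_{\mu\nu}$, leaving
\begin{equation}\label{phieq}
\frac{c_\phi}{\kappa c^2}\,Q+\frac{c_\phi}{c^4}\,T_{nn}+\frac{1}{\sqrt{-g}}\frac{\delta S_m}{\delta\phi}=0 .
\end{equation}
This is the equation for $c$ that was missing from the postulated theory.

None of the scalar equations now contains second derivatives of $h_{\mu\nu}$. By self-adjointness, the linearized metric equations contain none of $\delta\chi^a$. The two-derivative part of the quadratic action thus splits into two blocks. The block for $h_{\mu\nu}$ is a positive multiple of that of general relativity, and describes two gravitational waves on the null cone of $g_{\mu\nu}$. Their positive energy fixes the overall sign of the action.

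For the scalar block, use an orthonormal frame with $e_0=n$ and consider waves along $e_1$. Write $\chi^a_\mu$ for the frame components of the background gradients, and define
\begin{equation}
\Pi^\mu_a=\frac{\partial L}{\partial\chi^a_\mu},\qquad
L^{\mu\nu}_{ab}=\frac{\partial^2L}{\partial\chi^a_\mu\partial\chi^b_\nu}.
\end{equation}
Since $n_\mu=-\partial_\mu\phi/\phi_0$, the principal part of $\delta(K_{ij}/c)$ is $-\partial_i\partial_j\delta\phi/\phi_0$. The first term of Eq.~(\ref{phieq}) therefore contributes
\begin{equation}\label{ell}
\frac{2c_\phi}{\kappa c\,\phi_0}\left(K\gamma^{ij}-K^{ij}\right)\partial_i\partial_j\delta\phi .
\end{equation}
Terms with one time and one space derivative do not contribute to the energy. The energy density of the waves is then
\begin{equation}\label{energy}
\frac12{\cal A}_{ab}\,\partial_0\delta\chi^a\,\partial_0\delta\chi^b
+\frac12{\cal C}_{ab}\,\partial_1\delta\chi^a\,\partial_1\delta\chi^b,
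\end{equation}
with
\begin{equation}
{\cal A}_{ab}=L^{00}_{ab},\qquad
{\cal C}_{ab}=-L^{11}_{ab}+\frac{2c_\phi}{\kappa c\,\phi_0}(K-K_{11})\,\delta^\phi_a\delta^\phi_b .
\end{equation}

We call the theory {\it regular} on the solution if ${\cal A}$ is invertible. Every field, including $\phi$, then has its own evolution equation, and $\delta\chi^a$ and $\partial_0\delta\chi^a$ are free initial data. A negative eigenvalue of ${\cal A}$ or ${\cal C}$ gives data of negative energy at arbitrarily short wavelength. In the rest frame of a Friedmann model this signals a ghost or a gradient instability~\cite{dgnr,rubakov}. As usual, by the absence of these instabilities we mean that the energy~(\ref{energy}) is non-negative.

\subsection{A sum rule}

The matrices ${\cal A}$ and ${\cal C}$ depend on $L$, but one combination of them is fixed by the stress-energy tensor. We adapt the argument that relates stability to the null energy condition~\cite{dgnr,bhm}. Invariance of $L$ under boosts along $e_1$ gives the identity $\Pi^0_a\chi^a_1+\Pi^1_a\chi^a_0=0$. Differentiating it with respect to $\chi^b_0$ and $\chi^b_1$, we obtain
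\begin{equation}
L^{00}_{ba}\chi^a_1+L^{01}_{ba}\chi^a_0+\Pi^1_b=0,\qquad
L^{10}_{ba}\chi^a_1+L^{11}_{ba}\chi^a_0+\Pi^0_b=0 .
\end{equation}
Contract the first equation with $\chi^b_1$, the second with $\chi^b_0$, and subtract. The mixed terms cancel because $L^{10}_{ba}=L^{01}_{ab}$, so that
\begin{equation}
L^{00}_{ab}\chi^a_1\chi^b_1-L^{11}_{ab}\chi^a_0\chi^b_0=\Pi^0_a\chi^a_0-\Pi^1_a\chi^a_1 .
\end{equation}
For scalar fields, Eq.~(\ref{Tdef}) gives $T^\mu{}_\nu=c^3(L\delta^\mu_\nu-\Pi^\mu_a\chi^a_\nu)$. Using $c_\phi\phi_0=\dot c/c$, we conclude that on every solution
\begin{equation}\label{sum}
{\cal A}_{ab}\chi^a_1\chi^b_1+{\cal C}_{ab}\chi^a_0\chi^b_0
=\frac{T_{00}+T_{11}}{c^3}+\frac{2\dot c}{\kappa c^2}(K-K_{11}).
\end{equation}
The left side is non-negative whenever the energy~(\ref{energy}) is. In a Friedmann model, $K-K_{11}=2H$ and $T_{00}+T_{11}=c^2(\rho+p)$. This proves the following.

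{\it If a theory of the form~(\ref{Sg}), (\ref{Sm}) is regular and free of ghosts and gradient instabilities on a Friedmann solution with $\phi=\phi(t)$, of any curvature, then}
\begin{equation}\label{bound}
H\,\frac{\dot c}{c}\geq-2\pi G\left(\rho+\frac{P}{c^2}\right).
\end{equation}

\subsection{Consequences for the cosmological problems}

Assume $H>0$ and $\rho>0$, so that the bound reads $s\geq-\frac34(1+w)\Omega$.

\begin{enumerate}
\item For $\Lambda=0$, the comoving Hubble radius $r_H=c/aH$ satisfies $|\Omega-1|=|k|r_H^2$. Equations~(\ref{fried}) give
\begin{equation}\label{flat}
\frac{\dd\ln r_H}{\dd\ln a}=s+\frac{1+3w}{2}\,\Omega\geq\frac{3w-1}{4}\,\Omega .
\end{equation}
Thus {\it as long as $w\geq1/3$, $|\Omega-1|$ cannot decrease and no comoving scale leaves the Hubble radius}. This excludes, for regular theories, the radiation era scenarios of Refs.~\cite{am,barrow}.

\item For $k=0$ and any $\Lambda$, we have $\dot H=-\kappa(\rho+p)/2$, and the bound states that $c^2/H$ cannot decrease. Hence
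\begin{equation}
\frac{c(t_1)}{c(t_2)}\leq\left[\frac{H(t_1)}{H(t_2)}\right]^{1/2}\qquad(t_1<t_2).
\end{equation}
A sudden drop of $c$ at nearly constant $H$, as used in Ref.~\cite{am}, is therefore excluded for every equation of state.

\item If moreover $\rho+p\geq0$, then $H$ cannot increase, so that $|\Lambda|c^2/H^2$ cannot decrease. The variation of $c$ then cannot make a cosmological constant less important as the universe expands.
\end{enumerate}

\subsection{The bound is sharp}\label{sec_sharp}

Take any barotropic equation of state with $\rho+p>0$ and $\dd p/\dd\rho>0$. Define $Y$ by $\dd Y/Y=\dd p/(\rho+p)$, and regard $p$ as a function of $Y$. Let $\phi$ be the velocity potential of the fluid~\cite{brown}, that is,
\begin{equation}\label{modelI}
L=\frac{p(Y)}{c},\qquad Y=c\sqrt{-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi}=\dot\phi .
\end{equation}
With $u^\mu=n^\mu$ we have $\delta Y=\frac12Yu^\mu u^\nu\delta g_{\mu\nu}$, so that
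\begin{equation}\label{fluid}
T^{\mu\nu}=c^2\left[(\rho+p)u^\mu u^\nu+p\,g^{\mu\nu}\right].
\end{equation}
The equation for $\phi$ follows from the metric equations by covariance. Every solution of Eqs.~(\ref{fried}) with this equation of state, whatever $c(t)$, is then a solution of such a theory: it suffices to express $c$ as a function of $\phi=\int Y\dd t$.

There is a single scalar mode. Since $\phi_1=0$, its Lagrangian has no mixed term, and Eq.~(\ref{sum}) gives ${\cal C}$ directly. Also $c\,{\cal A}\phi_0^2=Y^2\dd^2p/\dd Y^2=(\rho+p)\,\dd\rho/\dd p>0$. The speed of sound along $e_1$ is thus
\begin{equation}\label{cs}
\frac{c_s^2}{c^2}=\frac{\cal C}{\cal A}=\frac{\dd p}{\dd\rho}\left[1+\frac{2\dot c}{c}\,\frac{K-K_{11}}{\kappa(\rho+p)}\right].
\end{equation}
For a flat Friedmann model this agrees with the general formulae of Ref.~\cite{dkt}. {\it In these theories the bound~(\ref{bound}) is sufficient as well as necessary.} For radiation with $\Lambda=0$ and $k\neq0$, Eqs.~(\ref{flat}) and~(\ref{cs}) combine into the identity
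\begin{equation}
\frac{\dd\ln|\Omega-1|}{\dd\ln a}=6\,\Omega\,\frac{c_s^2}{c^2},
\end{equation}
so that the universe approaches flatness exactly when the speed of sound is imaginary. The threshold $w=1/3$ is also sharp. For $0<w<1/3$ and $\Omega$ close to 1, any $s$ with $-\frac34(1+w)<s<-\frac12(1+3w)$ gives both $c_s^2>0$ and a decreasing $r_H$.

Equation~(\ref{cs}) also settles the question of units. If $\dot c\neq0$ and the flow has shear, the speed of sound in the rest frame of the fluid depends on direction. The ratio of two such speeds is a pure number, which equals 1 for a perfect fluid in general relativity. Hence {\it no change of units reduces these VSL equations to the Einstein equations for a perfect fluid}.

\section{Another implementation: a non-propagating speed of light}\label{sec_aux}

Within the class~(\ref{Sm}), a stable solution of the flatness problem in the radiation era requires a degenerate ${\cal A}$. Let us show that this possibility can be realized.

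\subsection{The action}

We describe radiation by a phase $\theta$ and three comoving coordinates $X^I$, as in Ref.~\cite{dhns}. The velocity $u^\mu$ is the unit future vector with $u^\mu\partial_\mu X^I=0$, and now $Y=c\,u^\mu\partial_\mu\theta$. We take
\begin{equation}\label{modelII}
S_m=\frac1\kappa\int\sqrt{-g}\,\frac{Y^4}{c}\,\dd^4x
+\frac2\kappa\int\Delta^2\;\dd\phi\wedge\dd X^1\wedge\dd X^2\wedge\dd X^3,
\qquad\Delta=\frac{\theta}{\phi}-1 .
\end{equation}
A positive constant in front of the second term has been absorbed into the $X^I$. This term is covariant but contains no metric, which is the property that Ref.~\cite{bm} demanded of the Lagrangian for $c$.

Again $\delta Y=\frac12Yu^\mu u^\nu\delta g_{\mu\nu}$, so the source is exactly the perfect fluid~(\ref{fluid}), with $\rho=3p=3Y^4/\kappa$. The flow may now have vorticity and need not be orthogonal to the slices. Varying $\theta$ gives
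\begin{equation}\label{theta}
\partial_\mu\left(\sqrt{-g}\,Y^3u^\mu\right)=\frac{\Delta}{\phi}\,
\frac{\partial(\phi,X^1,X^2,X^3)}{\partial(t,x^1,x^2,x^3)} .
\end{equation}
Since $(\phi,X^I)$ form a coordinate system, their equations follow by covariance from Eqs.~(\ref{vslcov}) and~(\ref{theta}), which are thus the complete system.

The variation $\delta S_m/\delta\phi$ contains no second derivatives, so the principal part of Eq.~(\ref{phieq}) is just~(\ref{ell}). Near an expanding Friedmann model with $c_\phi\neq0$, this is an elliptic operator on each slice. The field $\phi$ is then determined instantaneously, as in cuscuton theories~\cite{cuscuton,extcus}. Where $c(\phi)$ is constant, Eq.~(\ref{vslcov}) reduces to general relativity with radiation.

\subsection{The flatness problem}

Set $\Lambda=0$ and $c=c_0\phi^{s_0}$, with $s_0<-1$. For a Friedmann model, choose the $X^I$ so that $\dd^3X$ is the comoving volume element. This fixes the scale of $a$, so $k$ is now an arbitrary real number. Let
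\begin{equation}
b=aY,\qquad r=\frac a\phi,\qquad \Gamma=\frac{\dd\ln a}{\dd\ln\phi},
\end{equation}
and let a prime denote $\dd/\dd\ln\phi$. Equation~(\ref{theta}) becomes $(b^3)'=\Delta$. With its help, Eq.~(\ref{cons}) and the Friedmann equation become
\begin{equation}\label{Delta}
\Delta=\frac{3s_0k\,a^2c^2}{2b},\qquad \frac1\Omega=1-\frac{2\Delta}{3s_0b^3}.
\end{equation}
The remaining equation, $\dot\theta=Y$, reads $\dd\theta/\dd\ln a=a\sqrt\Omega/b$. Differentiating the first of Eqs.~(\ref{Delta}), we obtain the autonomous system
\begin{equation}
(b^3)'=\Delta,\qquad
\Delta'=\Delta\left(2\Gamma+2s_0-\frac{\Delta}{3b^3}\right),\qquad
r'=r(\Gamma-1),\qquad
1+\Delta+\Delta'=\frac{r\sqrt\Omega}{b}\,\Gamma .
\end{equation}
For small $\Delta$ the last equation determines $\Gamma$ as a smooth function of $(b,r,\Delta)$, with $\Gamma=b/r+O(\Delta)$.

There is a line of fixed points, $\Delta=0$ and $r=b$, which are flat radiation universes. Near it, to first order,
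\begin{equation}
\Delta'=2(1+s_0)\Delta,\qquad (r-b)'=-(r-b)+O(\Delta).
\end{equation}
Both transverse eigenvalues are negative. Small initial values of $\Delta$ and $r-b$ therefore decay exponentially in $\ln\phi$ as long as $b$ stays near its initial value. It does so, because $(b^3)'=\Delta$ then has a small, convergent integral. Hence {\it every open or closed Friedmann solution that starts close enough to this line converges to a point of it, with $s\to s_0$ and $\Omega-1\propto a^{2(1+s_0)}\to0$}. Barrow's power law~\cite{barrow}, originally an ansatz, is here an attractor.

\subsection{Perturbations}

Let now $c(\phi)$ be any smooth non-increasing function, so that $s\leq0$. We perturb the flat solutions
\begin{equation}
\theta=\phi=\frac1Y=\frac ab,\qquad H=Y^2,\qquad b={\rm const}.
\end{equation}

We first check the sign of the energy. Write $\delta\theta=Y\tau$, and let $\boldsymbol\ell$ be the displacement of the fluid. The two-derivative part of $L$ is, in a local frame,
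\begin{equation}
\frac{\rho+p}{2c}\left(3\dot\tau^2+\frac{|\dot{\boldsymbol\ell}|^2}{c^2}+2\,\dot{\boldsymbol\ell}\cdot\nabla\tau\right).
\end{equation}
Its energy is given by the first two terms and is non-negative, so there is no ghost. The negative entry of ${\cal C}$ belongs to $\delta\phi$, which is no longer a free initial datum. Because the system is degenerate, lower order terms could still matter, and so we now treat the linear equations exactly.

For scalar perturbations of wavenumber $q$, use the slices of constant $\phi$, labelled by cosmic time, and set
\begin{equation}
N=1+A,\qquad N_i=\partial_iB,\qquad \gamma_{ij}=a^2(1+2\zeta)\delta_{ij},\qquad u_i=-c\,\partial_iv .
\end{equation}
The VSL equations contain no derivative of $c$, so they linearize as the Einstein equations do. With $\dot H=-2H^2$, the two constraints and the trace-free and trace parts of the evolution equations are
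\begin{align}
\dot\zeta-HA&=-2H^2v, &
\kappa\,\delta\rho+12H^3v&=\frac{2q^2}{a^2}\left(HB+c^2\zeta\right),\label{lin1}\\
\dot B+HB&=-c^2(A+\zeta), &
\dot v-Hv-A&=\frac{\delta\rho}{4\rho}.\label{lin2}
\end{align}
For $Z=\zeta-Hv$ and $U=a(B+c^2\zeta/H)$, they give $\dot Z=-q^2U/6a^3$ and $\dot U=2ac^2(Z+s\zeta)$. On this background a prime is $\dd/\dd\ln a$, and with $x=cq/aH$ we get
\begin{equation}\label{master}
Z''+Z'+\frac{x^2}{3}\,(Z+s\zeta)=0 .
\end{equation}
So far only the VSL equations have been used. In the theory of Section~\ref{sec_sharp}, $v=0$ and $\zeta=Z$, so that $c_s^2=c^2(1+s)/3$. This is an independent check of Eq.~(\ref{cs}).

In the present theory, the definition of $Y$ gives $\dot\tau-H\tau-A=\delta Y/Y=\delta\rho/4\rho$. Comparing with Eq.~(\ref{lin2}), we see that $V=H(v-\tau)$ obeys $V'=-V$. To first order, the left side of Eq.~(\ref{balance}) is $4Yc\,\nabla_\mu(Y^3u^\mu)/\kappa$, which equals $4YH\Delta/\kappa a^3$ by Eq.~(\ref{theta}). Since $\Delta=H\tau$ and ${\cal R}=4q^2\zeta/a^2$, this gives
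\begin{equation}
H\tau=b^3s\,x^2\zeta .
\end{equation}
As $\zeta=Z+V+H\tau$, we find $\zeta=(Z+V)/(1+b^3|s|x^2)$, and Eq.~(\ref{master}) becomes
\begin{equation}\label{final}
Z''+Z'+\frac{x^2}{3}Z=\frac f3\,(Z+V),\qquad
f=\frac{|s|x^2}{1+b^3|s|x^2},\qquad 0\leq f<b^{-3}.
\end{equation}
The term that reversed the sign of $c_s^2$ has become a bounded mass term, and short sound waves travel at $c/\sqrt3$.

To make this quantitative, let ${\cal N}=Z'^2+(1+x^2/3)Z^2+V^2$. Using $x'=(1+s)x$ and $s\leq0$, we obtain
\begin{equation}\label{est}
{\cal N}'=-2Z'^2+2ZZ'+\frac{2f}{3}Z'(Z+V)+\frac23(1+s)x^2Z^2-2V^2
\leq\left(2+\frac{2}{3b^3}\right){\cal N}.
\end{equation}
The other scalar variables follow from Eqs.~(\ref{lin1}) and~(\ref{lin2}), and $\delta X^I$ by integration along the flow. Tensor modes obey $h''+h'+x^2h=0$, to which the same argument applies. Vector modes obey $\partial_t(a^3\delta K^i{}_j)=0$, as in general relativity.

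{\it The flat radiation era of the theory~(\ref{modelII}) has no ghost and no gradient instability. The growth rate of its perturbations, in the sense of Eq.~(\ref{est}), is at most a fixed multiple of $H$, uniformly in the wavelength and in the rate at which $c$ decreases.}

\section{Conclusions}\label{sec_concl}

The questions of Ref.~\cite{eu} can now be answered. The VSL equations follow by ordinary variation from a local covariant action, whose gravitational part must be~(\ref{Sg}). Their source is $c^3$ times the usual variational stress-energy tensor. They describe two gravitational waves together with the modes of $S_m$, and they differ from general relativity by more than a choice of units.

Whether they can solve the flatness problem in the radiation era depends on the nature of $c$. In a regular theory, where $c$ propagates, positive energy imposes the sharp bound~(\ref{bound}), and they cannot. In the theory~(\ref{modelII}) they can, at the price of a field that is determined instantaneously on the preferred slices.

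These statements have limits. Uniqueness concerns actions whose metric equations are algebraically equivalent to the VSL equations. It does not cover actions that impose these equations through Lagrange multipliers, or that reproduce only their homogeneous form. The bound assumes a first order matter Lagrangian of the form~(\ref{Sm}). For the theory~(\ref{modelII}) we have treated linear perturbations of the flat solutions and the nonlinear evolution of nearby Friedmann models. Its full nonlinear initial value problem, and whether it can produce the observed primordial fluctuations, remain open.

\begin{thebibliography}{99}
\bibitem{mof} J.W. Moffat, Int. J. Mod. Phys. D {\bf 2}, 351 (1993).
\bibitem{am} A. Albrecht and J. Magueijo, Phys. Rev. D {\bf 59}, 043516 (1999), astro-ph/9811018.
\bibitem{barrow} J.D. Barrow, Phys. Rev. D {\bf 59}, 043515 (1999), astro-ph/9811022.
\bibitem{bm} J.D. Barrow and J. Magueijo, Phys. Lett. B {\bf 443}, 104 (1998), astro-ph/9811072.
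\bibitem{eu} G.F.R. Ellis and J.-P. Uzan, Am. J. Phys. {\bf 73}, 240 (2005), gr-qc/0305099.
\bibitem{bruneton} J.-P. Bruneton, Phys. Rev. D {\bf 75}, 085013 (2007), gr-qc/0607055.
\bibitem{mm} J. Magueijo and J.W. Moffat, ``Comments on `Note on varying speed of light theories'\,'', arXiv:0705.4507.
\bibitem{mag23} J. Magueijo, ``Evolving laws and cosmological energy'', arXiv:2306.08390.
\bibitem{bassani} P.M. Bassani and J. Magueijo, ``Unimodular-like times, evolution and Brans-Dicke gravity'', arXiv:2312.06602.
\bibitem{mag24} J. Magueijo, ``Dark matter and space-time symmetry restoration'', arXiv:2404.15809.
\bibitem{mag00} J. Magueijo, Phys. Rev. D {\bf 62}, 103521 (2000), gr-qc/0007036, Appendix.
\bibitem{bassett} B.A. Bassett, S. Liberati, C. Molina-Par\'{\i}s and M. Visser, Phys. Rev. D {\bf 62}, 103518 (2000).
\bibitem{coule} D.H. Coule, ``Varying $c$ cosmology and Planck value constraints'', gr-qc/9811058.
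\bibitem{horndeski} G.W. Horndeski, Int. J. Theor. Phys. {\bf 10}, 363 (1974).
\bibitem{dkt} A. De Felice, K. Koyama and S. Tsujikawa, ``Observational signatures of the theories beyond Horndeski'', arXiv:1503.06539.
\bibitem{olver} P.J. Olver, {\it Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, New York, 1993), Chapter 5.
\bibitem{dgnr} S. Dubovsky, T. Gr\'egoire, A. Nicolis and R. Rattazzi, JHEP {\bf 03}, 025 (2006), hep-th/0512260.
\bibitem{dhns} S. Dubovsky, L. Hui, A. Nicolis and D.T. Son, Phys. Rev. D {\bf 85}, 085029 (2012).
\bibitem{kgb} C. Deffayet, O. Pujol\`as, I. Sawicki and A. Vikman, JCAP {\bf 10}, 026 (2010).
\bibitem{rubakov} V.A. Rubakov, ``The null energy condition and its violation'', arXiv:1401.4024.
\bibitem{bhm} R.V. Buniy, S.D.H. Hsu and B.M. Murray, Phys. Rev. D {\bf 74}, 063518 (2006), hep-th/0606091.
\bibitem{brown} J.D. Brown, Class. Quantum Grav. {\bf 10}, 1579 (1993).
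\bibitem{cuscuton} N. Afshordi, D.J.H. Chung and G. Geshnizjani, Phys. Rev. D {\bf 75}, 083513 (2007), hep-th/0609150.
\bibitem{extcus} A. Iyonaga, K. Takahashi and T. Kobayashi, JCAP {\bf 12}, 002 (2018).
\end{thebibliography}

\end{document}
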